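# Constructible directed complexes are directed complexes: a proof by inclusion–exclusion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hadzihasanovic proved that constructible directed complexes are directed complexes in the sense of Steiner. His proof reduces every constructible molecule to a globe by a sequence of surgeries. We give a short, self-contained proof that replaces the surgeries by a count with indicator functions. In a separate section we show that the accompanying statements on spherical boundaries and CW realisations need an extra hypothesis, and we prove them under that hypothesis.

## 1. Introduction

Steiner's *molecules* [S1] are pasting diagrams built by gluing along entire input and output boundaries. Hadzihasanovic's *constructible molecules* [H1] are built by gluing along parts of boundaries. The central theorem of [H1] says that the second kind of diagram is an instance of the first. Definitions are recalled in Section 2. All references to [H1] are to its second arXiv version.

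**Theorem A** (Hadzihasanovic). *Let $U$ be a constructible $n$-molecule in an oriented thin poset, and let $\alpha\in\{+,-\}$.*

1. *We have $\partial^\alpha\partial^+U=\partial^\alpha\partial^-U$. For $k<n$, the $k$-boundary $\partial_k^\alpha U$ equals the $(n-k)$-fold iterated boundary $\partial^\alpha\cdots\partial^\alpha U$.*
2. *$U$ is a molecule, and every constructible submolecule of $U$ is a submolecule of $U$.*

*Consequently, every constructible directed complex is a directed complex.*

This comprises the first identity of Theorem 3.14, Proposition 3.24, Theorem 5.18 and Corollary 5.20 of [H1].

**Previous work.** The only proof I know is the original one. It runs as follows.

- It develops substitution of submolecules and "simple mergers" of cells.
- It shows that mergers preserve oriented thinness and reflect constructibility.
- By nested inductions, it reduces each constructible molecule to an atom and then to a globe.
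- It follows the $k$-boundaries through that reduction by a case analysis.
- It finishes with a whiskering argument that uses results of [S1].

The sequels [H2, H3] refer to [H1] for the properties of constructible molecules. The book [H4] proves a related gluing result for "generalised pastings". That result rests on the book's theory of molecules, whose atoms are round by construction. It does not cover Theorem A, because constructible atoms need not be round (Example 6).

**What is new.** Our proof stays inside the given poset. It uses no substitutions, mergers, reduction to globes or topology, and it quotes no results. The idea is that when $U$ is glued from $U_1$ and $U_2$ along $W$, all the boundaries obey inclusion–exclusion:
$$
1_{\partial_k^\alpha U}+1_{\partial_k^\alpha W}=1_{\partial_k^\alpha U_1}+1_{\partial_k^\alpha U_2}.
$$
We prove this by examining an extremal element at which it fails. The argument also yields the equality $U_1\cap\partial^-U=\partial^-U_1$, which the proof of [H1, Theorem 5.18] uses without a separate justification.

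The final whiskering step in Section 5 follows the plan of [H1], and is proved here directly. The use of chain complexes is familiar from [S2]. Proposition 3(b) is a counting form of the description of the source and target of a diagram by deletion of cells, as in [J].

Sections 3–5 contain the whole proof of Theorem A. Section 6 is a supplement on geometric realisation. We do not treat the results of [H1] on Gray products, joins or free generation.

## 2. Definitions

These are the definitions of [H1]. The letters $\alpha,\beta,\gamma$ denote signs.

An *oriented graded poset* is a finite graded poset $P$ whose covering relations are labelled $+$ or $-$. Minimal elements have dimension $0$. A *$k$-element* is an element of dimension $k$. If $x$ covers $e$, then $e$ is an *output* of $x$ when the label is $+$, and an *input* when it is $-$.

Adjoin a least element $\bot$, covered with label $+$ by the $0$-elements. Then $P$ is *oriented thin* if every interval of length two has exactly two maximal chains, and the products of the labels along them are opposite.

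Write $\operatorname{cl}$ for downward closure. A closed set is *pure* if all its maximal elements have the same dimension. For closed $X$, put
$$
\begin{aligned}
\Delta_k^\alpha X&=\{e\in X:\dim e=k\text{ and no element of }X\text{ covers }e\text{ with label }-\alpha\},\\
T_kX&=\{e\in X:\text{every }y\in X\text{ with }y\ge e\text{ has }\dim y\le k\},\\
\partial_k^\alpha X&=\operatorname{cl}(\Delta_k^\alpha X)\cup T_kX .
\end{aligned}
$$
We omit the subscript when $k=\dim X-1$. If $X$ is pure of dimension greater than $k$, then $T_kX=\varnothing$ and $\Delta_k^+X\cap\Delta_k^-X=\varnothing$.

**Constructible molecules.** Let $P$ be oriented thin. A *constructible $0$-molecule* is a set consisting of one $0$-element. For $n\ge1$, a *constructible $n$-molecule* is a pure $n$-dimensional closed set $U$ such that $\partial^-U$ and $\partial^+U$ are constructible $(n-1)$-molecules and one of the following holds.

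- $U$ has a greatest element. It is then called an *atom*.
- $U$ *splits* as $U_1\cup U_2$. This means that $U_1,U_2$ are constructible $n$-molecules with fewer maximal elements, that
$$W:=U_1\cap U_2=\partial^+U_1\cap\partial^-U_2$$
is a constructible $(n-1)$-molecule, and that
$$\partial^-U_1\sqsubseteq\partial^-U,\qquad \partial^+U_2\sqsubseteq\partial^+U,\qquad W\sqsubseteq\partial^+U_1,\qquad W\sqsubseteq\partial^-U_2 .$$

Here the *constructible submolecule* relation $\sqsubseteq$ is the partial order generated by $U_1,U_2\sqsubseteq U$ for all splittings. The poset $P$ is a *constructible directed complex* if every $\operatorname{cl}\{x\}$ is a constructible molecule.

Reversing all labels of $P$ exchanges $\partial^+$ with $\partial^-$, and exchanges the roles of $U_1$ and $U_2$. This is what "by symmetry" means below.

**Molecules.** If $X_1\cap X_2=\partial_k^+X_1=\partial_k^-X_2$, write $X_1\#_kX_2$ for $X_1\cup X_2$. A closed set $X$ is a *molecule* if it has a greatest element, or if $X=X_1\#_kX_2$ for molecules $X_1,X_2\subsetneq X$. Properness forces $k<\dim X$. The *submolecule* relation is the partial order generated by these inclusions $X_i\subsetneq X$.

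The poset $P$ is a *directed complex* if, for every $x$ of dimension $n\ge1$, the sets $\partial^\alpha\operatorname{cl}\{x\}$ are molecules and $\partial^\alpha\partial^\beta\operatorname{cl}\{x\}=\partial_{n-2}^\alpha\operatorname{cl}\{x\}$.

**Notation.** We identify the free abelian group $\mathbb ZP$ with the functions $P\to\mathbb Z$. Write $1_X$ for the indicator function of $X$, and $f|_k$ for the part of $f$ supported on $k$-elements. If $\dim X=n$, put $[X]=1_X|_n$.

Define linear maps $d$ and $\rho^\alpha$ on $\mathbb ZP$ by
$$
dx=\sum(\text{outputs of }x)-\sum(\text{inputs of }x),\qquad
\rho^\alpha x=1_{\operatorname{cl}\{x\}}-1_{\partial^\alpha\operatorname{cl}\{x\}} .
$$
Oriented thinness gives $dd=0$. Each function $\rho^\alpha x$ is nonnegative.

## 3. Two elementary lemmas

**Lemma 1.** *Let $U$ be a constructible $n$-molecule, $n\ge1$.*

1. *Every $n$-element of $U$ has an input and an output. Every $(n-1)$-element is an input of at most one element of $U$, and an output of at most one. The $n$-elements can be linearly ordered so that $x$ precedes $y$ whenever an output of $x$ is an input of $y$.*
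2. *If $U$ splits, then $[\partial^\alpha U]+[W]=[\partial^\alpha U_1]+[\partial^\alpha U_2]$.*
3. *$\partial^\alpha\partial^+U=\partial^\alpha\partial^-U$.*

*Proof.* (1) This is clear for an atom, since its two boundaries are nonempty. In a splitting, $U_1$ and $U_2$ share no $n$-element. A shared $(n-1)$-element is only an output in $U_1$ and only an input in $U_2$. The claim follows by induction, listing the $n$-elements of $U_1$ before those of $U_2$.

(2) An $(n-1)$-element of $W$ lies in neither boundary of $U$, and in exactly one of $\partial^\alpha U_1$ and $\partial^\alpha U_2$. Any other $(n-1)$-element of $U$ lies in just one $U_i$, and is covered by the same elements there as in $U$.

(3) For $n=1$ both sides are empty, so let $n\ge2$. By (1), every constructible molecule $V$ of positive dimension satisfies $d[V]=[\partial^+V]-[\partial^-V]$. The two terms have disjoint supports, so $d[V]$ determines $\partial^+V$ and $\partial^-V$. Finally, $dd[U]=0$ gives $d[\partial^+U]=d[\partial^-U]$. ∎

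Define the iterated boundaries by $b_n^\alpha U=U$ and $b_k^\alpha U=\partial^\alpha b_{k+1}^\beta U$ for $0\le k<n$. By Lemma 1(3), they do not depend on $\beta$. Each $b_k^\alpha U$ is a constructible $k$-molecule. For $k<n$, the sets $b_k^+U$ and $b_k^-U$ share no $k$-element, since they are the two boundaries of one pure set.

**Lemma 2.** *Let $X,Y$ be closed, and write $\Delta=\Delta_k^\alpha$. If $\Delta Y=\Delta X$, or if $\Delta Y=\Delta(X\cap Y)$, then $\Delta(X\cup Y)=\Delta X$.*

*Proof.* An element of $X\cup Y$ lies in $\Delta(X\cup Y)$ exactly when it lies in $\Delta Z$ for each $Z\in\{X,Y\}$ that contains it. Either hypothesis gives $\Delta Y\subseteq X$, whence $\Delta(X\cup Y)\subseteq\Delta X$. Either hypothesis also gives $Y\cap\Delta X\subseteq\Delta Y$, whence the reverse inclusion. ∎

## 4. Inclusion–exclusion for boundaries

**Proposition 3.** *Let $U$ be a constructible $n$-molecule, $n\ge1$.*

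- **(a)** *$\partial_k^\alpha U=b_k^\alpha U$ for $0\le k<n$.*
- **(b)** *$1_U-1_{\partial^\alpha U}=\rho^\alpha[U]$.*
- **(c)** *For every splitting of $U$, we have $U_1\cap\partial^-U=\partial^-U_1$ and $U_2\cap\partial^+U=\partial^+U_2$.*

*Proof.* We use induction on the cardinality of $U$. For $k=n-1$, statement (a) is the definition. By purity and the induction hypothesis for $\partial^\beta U$, the rest of (a) is equivalent, for either choice of $\beta$, to
$$
\Delta_k^\alpha U=\Delta_k^\alpha\partial^\beta U\qquad(k\le n-2).\tag{1}
$$

Suppose first that $U$ is an atom. Then (b) is the definition of $\rho^\alpha$, and (c) is vacuous. For $k\le n-2$ we have $\Delta_k^\alpha U=\Delta_k^\alpha(\partial^-U\cup\partial^+U)$. By induction, $\Delta_k^\alpha\partial^-U$ and $\Delta_k^\alpha\partial^+U$ both consist of the $k$-elements of $b_k^\alpha U$. So Lemma 2 gives (1).

Now fix a splitting of $U$. For $0\le k\le n-1$, define the *defect*
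$$
f_k^\alpha=1_{b_k^\alpha U}+1_{b_k^\alpha W}-1_{b_k^\alpha U_1}-1_{b_k^\alpha U_2}.
$$
We shall show that all defects vanish. The four constructible molecules in this formula are smaller than $U$. Applying (b) to them gives, for all signs $\alpha,\beta$,
$$
f_k^\beta=f_{k-1}^\alpha+\rho^\alpha\big(f_k^\beta|_k\big)\qquad(1\le k\le n-1).\tag{2}
$$

**Step 1: the top defect is an indicator function.** Let $B$ be the closure of the set of $(n-1)$-elements of $\partial^-U_2\setminus W$. By purity and Lemma 1(2),
$$
\partial^-U_2=W\cup B,\qquad \partial^-U=\partial^-U_1\cup B.\tag{3}
$$
Hence $f_{n-1}^-$ vanishes outside $B$. On $B$ it equals $1_W-1_{\partial^-U_1}$, and $B\cap W=B\cap U_1$. Therefore $f_{n-1}^-$ is the indicator function of $(U_1\cap\partial^-U)\setminus\partial^-U_1$. The symmetric statement holds for $f_{n-1}^+$.

Lemma 1(2) says that $f_{n-1}^\beta|_{n-1}=0$. It follows that $f_{n-1}^-=f_{n-1}^+$: both vanish if $n=1$, and both equal $f_{n-2}^+$ by (2) if $n\ge2$. Their common value is $1_S$, where
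$$
S=(U_1\cap\partial^-U)\setminus\partial^-U_1=(U_2\cap\partial^+U)\setminus\partial^+U_2 .
$$
In particular, $S$ is disjoint from the closed set $K=\partial^-U_1\cup\partial^+U_2$.

**Step 2: $S$ is empty.** Suppose not, and let $k\le n-2$ be the greatest dimension of an element of $S$. Descending by (2), we get
$$f_k^+=f_k^-=1_S.$$
The values of $f_0^+$ sum to $1+1-1-1=0$, so $k\ge1$. Since $b_k^\alpha U_1$ and $b_k^\alpha U_2$ lie in $K$, we have a disjoint union
$$
S=(b_k^\alpha U\setminus K)\sqcup(b_k^\alpha W\setminus K)\qquad\text{for each sign }\alpha.\tag{4}
$$

A $k$-element of $S$ cannot lie in both $b_k^+U$ and $b_k^-U$. So, for some sign $\gamma$, the constructible molecule $M=b_k^\gamma W$ contains a $k$-element of $S$. Let $z$ be the last such element in an ordering of $M$ given by Lemma 1(1). Since $z\notin b_k^{-\gamma}W$, equation (4) gives $z\in b_k^{-\gamma}U$.

Choose an output $e$ of $z$. As $z$ lies in both $U_i$, statement (a) for $U_i$ shows that $e\notin b_{k-1}^-U_i$ for $i=1,2$. Thus $f_{k-1}^-(e)\ge0$, and (2) gives
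$$
1_S(e)=f_{k-1}^-(e)+\rho^-\big(1_S|_k\big)(e)\ \ge\ (\rho^-z)(e)=1 .
$$
So $e\in S$, and in particular $e\notin K$.

Now $e\in b_k^{-\gamma}U$, so disjointness in (4) gives $e\notin b_k^{-\gamma}W$. The latter set contains $b_{k-1}^+W=\partial^+M$. Hence $e\notin\partial^+M$, which means that $e$ is an input of some $z'\in M$. Since $K$ is closed and $e\notin K$, also $z'\notin K$. Then $z'\in S$ by (4). But $z'$ comes after $z$, a contradiction.

**Step 3: conclusion.** The equality $S=\varnothing$ is (c), and by (2) all defects vanish. Combining $f_{n-1}^\alpha=0$ with $1_U+1_W=1_{U_1}+1_{U_2}$ gives
$$
1_U-1_{\partial^\alpha U}=\sum_{i=1,2}\big(1_{U_i}-1_{\partial^\alpha U_i}\big)=\rho^\alpha[U_1]+\rho^\alpha[U_2]=\rho^\alpha[U],
$$
which is (b).

For (a), build $U$ from $\partial^-U$ by adding first $U_1$ and then $U_2$. By (c), $U_1$ meets $\partial^-U$ in $\partial^-U_1$. By (3),
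$$
\partial^-U\cup U_1=U_1\cup\partial^-U_2,\tag{5}
$$
and $U_2$ meets this set in $\partial^-U_2$. Since (1) holds for $U_1$ and $U_2$, Lemma 2 shows that neither addition changes $\Delta_k^\alpha$ for $k\le n-2$. This proves (1) for $U$ with $\beta=-$, and hence (a). ∎

## 5. Proof of Theorem A

Part 1 is Lemma 1(3) together with Proposition 3(a). For part 2 we use whiskering.

**Lemma 4.** *Let $Y$ be a constructible $n$-molecule, $n\ge1$, which is a molecule. Let $X$ be an $(n-1)$-dimensional molecule such that $X\cap Y=\partial^\beta Y$ and this set is a submolecule of $X$. Then $X\cup Y$ is a molecule with $Y$ as a submolecule.*

*Proof.* We use induction on the cardinality of $X$. If $X=\partial^\beta Y$, there is nothing to prove. Otherwise $X$ is a proper composite $X'\#_kZ$ or $Z\#_kX'$, where $k\le n-2$ and $\partial^\beta Y$ is a submolecule of $X'$. By induction, $X'\cup Y$ is a molecule with $Y$ as a submolecule.

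By (1) and Lemma 2, $\Delta_k^\alpha(X'\cup Y)=\Delta_k^\alpha X'$. Also $T_k(X'\cup Y)=T_kX'$. Indeed, neither set meets $Y$, because $Y$ and $X'\cap Y$ are pure of dimension greater than $k$, and an element outside $Y$ lies below no element of $Y$.

So $X'\cup Y$ has the same $k$-boundaries as $X'$. It also has the same intersection with $Z$, since $Y\cap Z\subseteq\partial^\beta Y\subseteq X'$. Therefore $X\cup Y$ is the corresponding composite of $X'\cup Y$ and $Z$. This composite is proper, because $Y\not\subseteq Z$ and $X\setminus X'$ is disjoint from $Y$. ∎

We prove part 2 of Theorem A by induction on the cardinality of $U$. The case where $U$ has a greatest element is trivial. Otherwise, it suffices to show for every splitting that $U$ is a molecule with $U_1$ and $U_2$ as submolecules. Using (5) and its symmetric form, put
$$
L=\partial^-U\cup U_1=U_1\cup\partial^-U_2,\qquad R=\partial^+U\cup U_2=\partial^+U_1\cup U_2 .
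$$
By induction, $U_1$ and $\partial^-U$ are molecules, and $\partial^-U_1$ is a submolecule of $\partial^-U$. By Proposition 3(c) and Lemma 4, $L$ is a molecule with $U_1$ as a submolecule. By symmetry, $R$ is a molecule with $U_2$ as a submolecule.

Since $U_1\cap U_2=\partial^+U_1\cap\partial^-U_2$, we have
$$L\cap R=\partial^+U_1\cup\partial^-U_2 .$$
The $n$-elements of $L$ are those of $U_1$. So $\Delta_{n-1}^+L$ consists of the $(n-1)$-elements of $\partial^+U_1$ and of $\partial^-U_2\setminus W$. These are exactly the $(n-1)$-elements of the pure set $L\cap R$. Moreover $T_{n-1}L=L\setminus U_1\subseteq L\cap R$.

Hence $\partial_{n-1}^+L=L\cap R$, and by symmetry $\partial_{n-1}^-R=L\cap R$. Thus
$$U=L\,\#_{n-1}\,R .$$
This composite is proper, since each factor misses an $n$-element of the other. This proves part 2.

Finally, let $x$ be an element of positive dimension in a constructible directed complex. Part 2 for $\partial^\alpha\operatorname{cl}\{x\}$ and part 1 for $\operatorname{cl}\{x\}$ give the two axioms of a directed complex. ∎

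## 6. Supplement: spherical boundaries and realisation

Write $\partial U=\partial^-U\cup\partial^+U$, and $|U|$ for the realisation of the order complex of $U$. Call a constructible molecule *unpinched* if
$$\partial^-U\cap\partial^+U=\partial(\partial^-U).$$
This is automatic in dimensions $0$ and $1$.

A *constructible polygraph* is a presheaf $X$ on a skeleton of the category of constructible atoms and inclusions, that is, label-preserving closed embeddings. An element of $X(U)$ is a *cell of shape $U$*. The realisation $|X|$ is the colimit of the spaces $|U|$ over the cells of $X$.

Three further statements are made in [H1]:

- every constructible molecule is unpinched (the second identity of Theorem 3.14);
- for every constructible molecule $U$, the space $|U|$ is a ball and $|\partial U|$ is a sphere (Theorem 7.10);
- for every constructible polygraph $X$, the space $|X|$ is a CW complex with one $n$-cell for each $n$-cell of $X$ (Theorem 7.15).

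The proof of the first statement considers only elements of codimension two. With the definitions as given, all three statements fail. We give a counterexample and then a correction. Both use the following rigidity lemma, whose proof is essentially that of [H1, Lemma 2.23].

**Lemma 5.** *A constructible molecule $U$ has no nontrivial automorphism.*

*Proof.* We use induction on $n=\dim U$, the case $n=0$ being trivial. An automorphism preserves $\partial^-U$, so it fixes it pointwise. Go through the $n$-elements in the order of Lemma 1(1). An input of the current element $x$ lies in $\partial^-U$ or below an earlier element, so it is fixed. It is an input of no other element, so $x$ is fixed. By induction on dimension, both boundaries of $\operatorname{cl}\{x\}$ are then fixed pointwise. ∎

**Example 6.** Let $P$ have the following elements, where $i=1,2$:

- vertices $s,v,t$;
- edges $p,q\colon s\to t$, edges $a_i\colon s\to v$, and edges $c_i\colon v\to t$;
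- $2$-elements $g_i$ with input $p$ and outputs $a_i,c_i$;
- $2$-elements $h_i$ with inputs $a_i,c_i$ and output $q$;
- one $3$-element $x$ with inputs $g_1,h_1$ and outputs $g_2,h_2$.

Each $2$-element is an ordinary oriented triangle. The remaining intervals of length two run from an edge to $x$. Their middle elements are $g_1,g_2$ for the edge $p$, then $h_1,h_2$ for $q$, and $g_i,h_i$ for $a_i$ and $c_i$. In each case the two products of labels are opposite. So $P$ is oriented thin.

Each boundary $\operatorname{cl}\{g_i,h_i\}$ of $P$ is a constructible $2$-molecule, split along $\operatorname{cl}\{a_i,c_i\}$. Hence $P$ is a constructible $3$-atom.

However, $v$ lies in $\partial^-P\cap\partial^+P$ and not in $\partial(\partial^-P)=\{s,t,p,q\}$. The space $|\partial P|$ has Euler characteristic $3-6+4=1$, so it is not a sphere. By Lemma 5, the polygraph represented by $P$ has one cell for each element of $P$. The alternating count of its cells is $3-6+4-1=0$. Its realisation is the cone $|P|$, which has Euler characteristic $1$. So all three statements fail.

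Theorem A does apply to this example. The theory of [H4] is unaffected, since it requires atoms to be round. Here too, it is enough to impose the missing condition on atoms.

**Theorem B.** *For a constructible directed complex $P$, the following are equivalent.*

1. *Every atom $\operatorname{cl}\{x\}$ of $P$ is unpinched.*
2. *For every constructible $n$-molecule $U$ in $P$, the space $|U|$ is a PL $n$-ball with boundary $|\partial U|$.*
3. *Every constructible molecule in $P$ is unpinched.*

*If the shapes of all cells of a constructible polygraph $X$ satisfy these conditions, then $|X|$ is a CW complex with one $n$-cell for each $n$-cell of $X$.*

The implication (1)⇒(2) is the standard gluing argument for constructible balls; compare [H4, §10.3]. It uses three classical facts [B, §4.7]:

- Two PL $m$-balls meeting exactly in their common boundary form a PL $m$-sphere.
- The cone on a PL sphere is a PL ball bounded by that sphere.
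- Two PL $m$-balls whose intersection is a PL $(m-1)$-ball in the boundary of each form a PL $m$-ball.

*Proof.* (1)⇒(2). We use induction on the cardinality of $U$, a point being trivial. For an atom, the first fact shows that $|\partial U|$ is a PL sphere, and $|U|$ is the cone on it. For a splitting, the third fact shows that $|U|$ is a PL ball.

To identify its boundary, note that an $(n-1)$-simplex is a chain omitting one dimension $j$. If $j<n$, it lies in two $n$-simplices by thinness. If $j=n$, Lemma 1(1) shows that it lies in a single $n$-simplex exactly when its top element is in $\partial U$. So the boundary is $|\partial U|$.

(2)⇒(3). Let $n\ge2$. The inclusion $\partial(\partial^-U)\subseteq\partial^-U\cap\partial^+U$ follows from Lemma 1(3). Suppose that $e$ lies in the second set but not the first. Then $e$ is an interior point of the ball $|\partial^-U|$. By invariance of domain, this ball is a neighbourhood of $e$ in the sphere $|\partial U|$. Choose an $(n-1)$-element $y\ge e$ of $\partial^+U$. Since $y\notin\partial^-U$, the edge from $e$ to $y$ meets $|\partial^-U|$ only in $e$, a contradiction.

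(3)⇒(1) is trivial.

For the last statement, filter $X$ by the subpresheaves $X_{\le n}$ of cells of dimension at most $n$. By Lemma 5, the only morphisms between shapes of equal dimension are identities. So $X_{\le n}$ is obtained from $X_{\le n-1}$ by attaching one representable presheaf for each $n$-cell. For a cell of shape $U$, it is attached along the subpresheaf of proper inclusions into $U$.

Again by Lemma 5, the category of elements of that subpresheaf is the poset $\partial U$. Its realisation is therefore $\operatorname{colim}_{y\in\partial U}|\operatorname{cl}\{y\}|=|\partial U|$. Realisation preserves colimits, so $|X_{\le n}|$ is obtained from $|X_{\le n-1}|$ by attaching one $n$-ball along its boundary for each $n$-cell, and $|X|$ is the colimit of these spaces. ∎
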